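\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\J}{\mathbb J}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ms}{\mathsf M}
\newcommand{\hs}{\mathsf h}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
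\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The complex absorbing potential method is exact to all orders\\ for almost every Dirac operator, but not for all}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the resonances of the semiclassical Dirac operator with the eigenvalues produced by a Gevrey complex absorbing potential, at distance up to $Mh\log(1/h)$ from the real axis. For almost every smooth compactly supported matrix potential, whatever the trapping, and for all small $h$, the two sets agree up to $O(h^\infty)$, multiplicities included. The same holds for every radial potential if the Gevrey order is less than $2$. For each order greater than $2$ it fails for some radial potential.
\end{abstract}

\tableofcontents

\section{Introduction}
In the Complex Absorbing Potential (CAP) method, resonances are computed by adding a dissipative term outside the interaction region and finding the eigenvalues of the resulting operator. A smooth absorber reflects only a fraction $O(h^\infty)$ of an outgoing wave, so one expects an error $O(h^\infty)$. We examine this expectation for
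\[
\D=-ih\,\alpha\cdot\nabla+\beta+V(x),\qquad \J=\D-iW(x)
\]
on $L^2(\R^3;\C^4)$. Energies are measured in units of $mc^2$, and $h=\hbar/(mc)$. The potential $V$ is smooth, Hermitian and compactly supported, and $W$ vanishes on a larger ball.

The first rigorous error bounds are due to Stefanov \cite{St}, for Schr\"odinger and black box operators. Kungsman and Melgaard \cite[Theorem 5.1]{KM} treated the Dirac operator. They showed that a resonance $z$ with $|\im z|\le h^5/(C\log\frac1h)$ has an eigenvalue of $\J$ within distance $O(h^{-5}|\im z|\log\frac1h)+O(h^\infty)$. Conversely, an eigenvalue $w$ with $|\im w|\le (h^4/C\log\frac1h)^2$ has a resonance within distance $O(h^{-4}|\im w|^{1/2}\log\frac1h)+O(h^\infty)$. Clusters are studied in \cite{KM2}. These results rest on quasimodes and the maximum principle of Tang and Zworski \cite{TZ}. They apply only to very narrow resonances, and the error bound exceeds the width that one wants to compute.

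We prove that for almost every $V$ the error is $O(h^\infty)$ in both directions, with multiplicities, throughout the strip $|\im z|\le Mh\log\frac1h$ (Theorem~\ref{th:ae}). No dynamical assumption is made and no small value of $h$ is excluded. We require $W$ to be Gevrey, as are the usual cut-offs built from $e^{-1/t}$. The words ``almost every'' cannot be dropped, since some potentials produce spurious eigenvalues (Theorem~\ref{th:no}). Among radial potentials, this happens for Gevrey orders above $2$ and never for orders below $2$ (Theorem~\ref{th:rad}).

The difficulty is that resonances can be unstable; see Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ}. Absorbing and outgoing problems can be compared when the resolvent is polynomially bounded, as in Datchev and Vasy \cite{DV}, but the general bound away from the resonances is only $\exp(Ch^{-3}\log\frac1h)$. We improve it to $\exp(h^{-\sigma})$, for every $\sigma>0$ and almost every $V$. The use of random potentials to tame a nonselfadjoint resolvent is inspired by Sj\"ostrand \cite{Sj1,Sj2}, whose argument requires the operator to equal its transpose. This symmetry is absent here, and our argument is different. The product $G(x,w)G(w,y)$ of Green's functions is, up to sign, the derivative of $G(x,y)$ with respect to $V(w)$, so typically it is not much larger than $G(x,y)$. A dimension count then shows that if $G(x,y)$ is very large, both $G(x,\cdot)$ and $G(\cdot,y)$ are large on more than half of a sphere. At a common point their product is too large.

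\section{Preliminaries}
\noindent\textbf{Notation}. The parameter $h$ is small, and $C,c$ are positive constants independent of it. We write
\[
a\lesssim b\quad\text{if}\quad a\le h^{-C}b .
\]
Let $B_\rho=\{|x|<\rho\}$, $r=|x|$ and $\la x\ra=(1+|x|^2)^{1/2}$. The $L^2$ norm on a set $X$ is $\|\cdot\|_X$, and inner products are linear in the first argument. Spheres centred at $0$ are identified with $S^2$ and carry the normalized measure $|\cdot|$; ordinary surface measure is $dS$. The Gevrey class of order $s>1$ is $\Gc^s$. A compactly supported $a\in\Gc^s$ satisfies $|\hat a(\theta)|\le Ce^{-c|\theta|^{1/s}}$.

\medskip\noindent\textbf{Determinants}. For $K$ in the Schatten class with norm $\|\cdot\|_4$, the regularized determinant $F=\det_4(1+K)$ satisfies
\begin{equation}\label{det}
|F|\,\big(1+\|(1+K)^{-1}\|\big)\le e^{C(1+\|K\|_4^4)},\qquad
|F|\ge\big(2+\|(1+K)^{-1}\|\big)^{-C\|K\|_4^4}.
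\end{equation}
The first inequality is in \cite[XI.9]{DS}. The second follows from the product formula, since each eigenvalue of $1+K$ has modulus at least $\|(1+K)^{-1}\|^{-1}$. If $f$ is holomorphic and bounded by $e^n$ for $|z-z_0|<20\gamma$, and $|f(z_0)|\ge e^{-n}$, then Cartan's estimate \cite[Ch.~I]{Le} gives
\begin{equation}\label{cartan}
\operatorname{area}\{|z-z_0|<3\gamma:\ \log|f(z)|<-tn\}\le C\gamma^2e^{-ct}.
\end{equation}

\medskip\noindent\textbf{Hankel functions}. Let $\hs_\ell$ be the outgoing spherical Hankel function and $\nu=\ell+\frac12$. For large $\re\zeta$, $|\im\zeta|\le C\log|\zeta|$, $\nu\le(1-\eta)\re\zeta$ and $\eta\ge|\zeta|^{-1/2}$, Debye's formula \cite{Ol} reads
\begin{equation}\label{debye}
\hs_\ell(\zeta)=\frac{\exp i\big(\sqrt{\zeta^2-\nu^2}-\nu\arccos(\nu/\zeta)-\pi/4\big)}{\zeta^{1/2}(\zeta^2-\nu^2)^{1/4}}\Big(1+O\big(|\zeta|^{-1}\eta^{-3/2}\big)\Big).
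\end{equation}

\section{Dirac and CAP Hamiltonians}
\noindent\textbf{The Dirac operator}. Let $\D_0=-ih\alpha\cdot\nabla+\beta$ in the standard representation. Fix $R>0$ and put $B=B_R$, $B_*=B_{R+3}$. Let $\Vc$ be the Fr\'echet space of smooth Hermitian $4\times4$ potentials on $\R^3$ supported in $\overline B$. We always take $\D=\D_0+V$ with $V\in\Vc$. The antiunitary time reversal $\Theta u=\alpha_1\alpha_3\bar u$ commutes with $\D_0$.

\medskip\noindent\textbf{Partial waves}. We recall the following from \cite[Section 4.6]{Th}. The space $L^2(S^2;\C^4)$ is an orthogonal sum of planes, $2|\kappa|$ of them for each integer $\kappa\ne0$. Each plane is spanned by an upper spinor $\Phi^+$ and a lower spinor $\Phi^-$, whose entries are spherical harmonics of degrees $|\kappa|$ and $|\kappa|-1$, in some order. If $V=v_1(r)+v_2(r)\beta$ and $u=r^{-1}(f^+\Phi^++f^-\Phi^-)$, then $(\D-z)u=0$ becomes
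\begin{equation}\label{ode}
hf'=\Ms f,\qquad \Ms=\begin{pmatrix}-h\kappa/r& z+1-v_1+v_2\\ 1-z+v_1+v_2& h\kappa/r\end{pmatrix}.
\end{equation}
We call such potentials \emph{radial}. Let $\Pi_\ell$ be the projection onto $|\kappa|\le\ell$. It commutes with $\D_0$ and with
\[
P_\pm=\tfrac12(1\pm\alpha_r),\qquad P_\uparrow=\tfrac12(1+\beta),\qquad\text{where }\alpha_r=\alpha\cdot x/r .
\]
If $P$ is one of these three projections, rotation invariance gives
\begin{equation}\label{trace}
\tr(\Pi_\ell P\,1_X\,\Pi_\ell P)=2\ell(\ell+1)|X|,\qquad X\subset S^2 .
\end{equation}

\medskip\noindent\textbf{The CAP Hamiltonian}.
\begin{assumption}\label{as:W}
The function $W:\R^3\to\C$ is bounded and belongs to $\Gc^s$ for some $s>1$. There are $R<R_1<R_2$ and $\delta_0>0$ such that
\begin{enumerate}
\item[(i)] $\re W\ge0$, and $\re W\ge\delta_0$ for $r\ge R_2$;
\item[(ii)] $W=0$ for $r\le R_1$;
\item[(iii)] $W$ and $\nabla W$ vanish wherever $\re W$ does.
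\end{enumerate}
\end{assumption}
Property (iii) is automatic if $W$ is real, or if $\re W>0$ for $r>R_1$. We put $\J=\D-iW$ and $\J_0=\D_0-iW$. These operators act either on $\R^3$, or on a ball of radius greater than $R_2$ with the MIT bag boundary condition, for which $\D$ is selfadjoint with compact resolvent. In both cases $\J-z$ and $\J_0-z$ are Fredholm of index zero for $\im z>-\delta_0$.

\section{Resonances and the outgoing resolvent}
For $M\ge2$ let
\[
\Omega_M=\Omega_M(h)=[1+\tfrac1M,\,M]+i\,[-Mh\log\tfrac1h,\,Mh\log\tfrac1h].
\]
Put $k=\sqrt{z^2-1}$ and $\lambda=k/h$. The outgoing free resolvent $G_0(z)$ has kernel
\[
(\D_0+z)\frac{e^{i\lambda|x-y|}}{4\pi h^2|x-y|}.
\]
For $z\in\Omega_M$ this kernel is $\lesssim|x-y|^{-2}$ on bounded sets, and $G_0$ maps $H^t_{\rm comp}$ to $H^{t+1}_{\rm loc}$ with bounds $\lesssim1$. On $L^2(B)$ define
\[
A(z)=1+VG_0(z),\qquad F(z)=\det\nolimits_4A(z).
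\]
Then $\|VG_0\|_4\lesssim1$. The continued resolvent of $\D$ is $G=G_0-G_0A^{-1}VG_0$, and $A^{-1}=1-VG$.

The resonances are the zeros of $F$, with their orders as multiplicities. This agrees with the definition by complex distortion used in \cite{KM}; see \cite{Du} and \cite[Appendix C.4]{DZ}. By \cite{Kh}, there are $O(h^{-3})$ resonances in $\Omega_M$.

Let $\|G\|_*$ be the norm of $G$ on $L^2(B_*)$, equal to $\infty$ at a resonance. Each of $1+\|G\|_*$ and $1+\|A^{-1}\|$ is $\lesssim$ the other. The kernel of $G_0VG_0$ is $\lesssim|x-y|^{-1}$, hence locally square integrable in each variable. Therefore the identity
\begin{equation}\label{kernel}
G=G_0-G_0VG_0+G_0VG_0VG_0-(G_0VG_0)A^{-1}V(G_0VG_0)
\end{equation}
gives
\begin{equation}\label{point}
|G(x,y)|\lesssim1+\|G\|_*\qquad (x,y\in B_*,\ |x-y|\ge h).
\end{equation}
Elliptic regularity gives the same bound for derivatives. If $\tilde G$ corresponds to the potential $\Theta V\Theta^{-1}$, then $\tilde G=\Theta G^*\Theta^{-1}$, so
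\begin{equation}\label{transp}
|\tilde G(x,y)|=|G(y,x)| .
\end{equation}

\begin{definition}
We say that $V$ satisfies $(\mathbf R_\sigma)$ if, for every $M$, the set of $z\in\Omega_M$ with $\|G(z)\|_*>\exp(h^{-\sigma})$ has area $O(h^\infty)$.
\end{definition}

\begin{lemma}\label{le:area}
Suppose $V$ satisfies $(\mathbf R_\sigma)$. Then for all $M,N$ and all small $h$,
\begin{equation}\label{resbound}
\|G(z)\|_*\le2\exp(h^{-\sigma})\qquad\text{if }z\in\Omega_M\text{ and }\dist(z,\Res\D)\ge h^N .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{det}, $\log|F|\le h^{-C}$ on each $\Omega_{M'}$, and $\log|F|\ge-h^{-C}$ when $\im z=h$. Also $\log\|G\|_*\le h^{-C}-\log|F|$. Hence \eqref{cartan} shows that $\log_+\|G\|_*$ has norm $\lesssim1$ in $L^2(\Omega_{M+1})$. By the Cauchy--Schwarz inequality, its integral over the exceptional set is $O(h^\infty)$. We may assume $N\ge2$, and we apply the mean value inequality to the subharmonic function $\log\|G\|_*$ on the disc of radius $h^N/2$ about $z$.
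\end{proof}

\section{Main results}
We list resonances and eigenvalues according to algebraic multiplicity.

\begin{definition}
The CAP method is \emph{exact to all orders} for $(V,W)$ if the following holds for all $M,N$ and all $0<h\le h_0(M,N)$. There is a one-to-one pairing $z_j\leftrightarrow w_j$ between resonances of $\D$ and eigenvalues of $\J$, which includes every resonance and every eigenvalue in $\Omega_M$, such that
\[
|z_j-w_j|\le h^N .
\]
\end{definition}

\subsection{General potentials}
Fix a real basis $H_1,\dots,H_{16}$ of the Hermitian matrices, and $0\le\phi\in C_0^\infty((0,1)^3)$ with integral $1$. For a cube $Q$, let $\phi_Q$ be $\phi$ composed with the dilation and translation taking $Q$ to $(0,1)^3$. Define
\begin{equation}\label{q}
q=\sum_{J\ge1}q_J,\qquad q_J=\frac1{J!}\sum_{Q}\sum_{\nu=1}^{16}\omega_{Q,\nu}\,\phi_QH_\nu .
\end{equation}
Here $Q$ runs over the dyadic cubes of side $2^{-J}$ contained in $B$, and the $\omega_{Q,\nu}$ are independent and uniformly distributed on $[-1,1]$. The random potential $q$ does not depend on $h$, and it ranges over a compact subset of $\Vc$.

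\begin{theorem}\label{th:ae}
Let $V_0\in\Vc$ be arbitrary. With probability one, $V=V_0+q$ has the following properties.
\begin{enumerate}
\item[1.] It satisfies $(\mathbf R_\sigma)$, and hence \eqref{resbound}, for every $\sigma>0$.
\item[2.] The CAP method is exact to all orders for $(V,W)$, for every $W$ satisfying Assumption~\ref{as:W}.
\end{enumerate}
\end{theorem}

Property 1 defines a Borel subset of $\Vc$. Thus the conclusions hold for almost every $V\in\Vc$ in the sense of prevalence \cite{HSY}, and in particular on a dense set.

\subsection{Radial potentials}
\begin{theorem}\label{th:rad}
Every radial $V\in\Vc$ satisfies $(\mathbf R_\sigma)$ for all $\sigma>\frac12$. The CAP method is exact to all orders for $(V,W)$ whenever $W$, radial or not, satisfies Assumption~\ref{as:W} with $s<2$.
\end{theorem}

The next theorem shows that the number $2$ cannot be increased, and that the exceptional set in Theorem~\ref{th:ae} is not empty.

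\begin{theorem}\label{th:no}
Let $s>2$. There are a radial $V\in\Vc$, a real radial $W\in\Gc^s$ satisfying Assumption~\ref{as:W}, and a sequence $h\to0$ along which the operator $\J$ on $\R^3$ has an eigenvalue $w$ with
\[
|w-2|\le2h,\qquad \dist(w,\Res\D)\ge ch^{5/2}.
\]
\end{theorem}

\begin{remark}
Unlike \cite{KM}, we do not treat absorbers that are merely $C^\infty$, or that overlap the support of $V$. The case $s=2$ of Theorem~\ref{th:rad} is also left open.
\end{remark}

\section{Properties of CAP Hamiltonians}
We show that a Gevrey absorber hardly changes the free resolvent in $B$. The tool is the method of exponential weights for the FBI transform \cite{Ma}, developed in Gevrey classes by Jung \cite{Ju} and Rouleux \cite{Ro2}.

Fix $0<\sigma<1/s$ and put $\tau=h^{-\sigma}$, $\mu=h\tau$. Let
\[
\Tc u(x,\xi)=c_h\int e^{i(x-y)\cdot\xi/h-|x-y|^2/2h}u(y)\,dy,
\]
normalized to be an isometry, and let $X=x-hD_\xi$. Then
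\[
\Tc hD=hD_x\Tc,\qquad \Tc a=a(X)\Tc,\qquad (hD_x-\xi-ihD_\xi)\Tc=0 .
\]
Let $g\in W^{2,\infty}(\R^6)$ be real. Conjugation by $e^{\tau g}$ multiplies $e^{i\theta\cdot X}$ on the left by
\[
e^{\tau(g(x,\xi)-g(x,\xi-h\theta))}=1+\mu\,\theta\cdot\partial_\xi g+O\big(\mu^2|\theta|^2e^{C|\theta|^\sigma}\big),
\]
because $\tau\min(1,h|\theta|)\le|\theta|^\sigma$. By Fourier inversion, if $a\in\Gc^s$ is constant near infinity,
\begin{equation}\label{conj}
e^{\tau g}a(X)e^{-\tau g}=a(X)-i\mu\,\partial_\xi g\cdot\nabla a(X)+O(\mu^2).
\end{equation}
Fix a small $\delta>0$. Using a Gevrey cut-off, choose $W_0$ satisfying Assumption~\ref{as:W}, equal to $W$ on $B_{R_2+2\delta}$ and to $\delta_0$ near infinity.

\begin{lemma}\label{le:fbi}
Let $U$ be $W_0$ or $0$, and let $I\subset(1,\infty)$ and $Y\subset\R$ be compact. Suppose that
\[
\sup\{\la\xi\ra^{-1}\xi\cdot\partial_xg:\ U(x)=0,\ \la\xi\ra\in I\}<\min Y .
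\]
Then $\mu\|e^{\tau g}\Tc u\|\le C\|e^{\tau g}\Tc(\D_0-iU-z)u\|$ for $z\in I+i\mu Y$ and $u\in H^1$.
\end{lemma}
\begin{proof}
Otherwise, by \eqref{conj}, along some sequence $h\to0$ there are unit vectors $w=e^{\tau g}\Tc u$ with
\begin{equation}\label{weq}
\big(\alpha\cdot hD_x+\beta+i\mu\,\alpha\cdot\partial_xg-iU(X)-\mu\,\partial_\xi g\cdot\nabla U(X)-z\big)w=o(\mu).
\end{equation}
Pairing with $w$ and taking imaginary parts gives
\begin{equation}\label{wim}
\la\re U(X)w,w\ra+\im z=\mu\la\alpha\cdot\partial_xg\,w,w\ra+O(\mu\|\nabla U(X)w\|)+o(\mu).
\end{equation}
So $\la\re U(X)w,w\ra\to0$. Assumption~\ref{as:W} gives $|U|^2+|\nabla U|^2\le\ve+C_\ve\re U$ for every $\ve>0$. Hence $U(X)w\to0$ and $\nabla U(X)w\to0$.

Next, $(hD_x-\xi-ihD_\xi)w=O(\mu)$, and $hD_{x_j}-\xi_j$ commutes with $hD_{\xi_j}$ up to $O(h)$. Thus $(hD_x-\xi)w\to0$ and $hD_\xi w\to0$. With $E=\re z$, it follows from this and \eqref{weq} that
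\[
U(x)w\to0,\qquad(\alpha\cdot\xi+\beta-E)w\to0 .
\]
In particular, the mass of $w$ concentrates near $\{U=0,\ \la\xi\ra=E\}$. The anticommutator of $\alpha\cdot\xi+\beta$ and $\alpha\cdot\partial_xg$ is $2\xi\cdot\partial_xg$, so
\[
E\la\alpha\cdot\partial_xg\,w,w\ra=\la\xi\cdot\partial_xg\,w,w\ra+o(1).
\]
Now \eqref{wim} contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{pr:refl}
Let $\sigma<1/s$. For $z\in\Omega_M$ and small $h$, the operator $\J_0-z$ is invertible, and
\[
\|1_B((\J_0-z)^{-1}-G_0(z))1_B\|\le\exp(-h^{-\sigma}).
\]
\end{proposition}
\begin{proof}
Since $\sigma$ can be increased slightly, a bound $Ce^{-\tau/4}$ suffices. Let $I=[1+\frac1{2M},2M]$. We first treat $W_0$ on $\R^3$, and denote the corresponding difference by $\Delta(z)$.

Take $g$ compactly supported and equal to $-2\la\xi\ra|\xi|^{-2}x\cdot\xi$ near $\{r\le R_2,\ \la\xi\ra\in I\}$. Lemma~\ref{le:fbi} gives
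\begin{equation}\label{crude}
\|(\D_0-iW_0-z)^{-1}\|+\|\Delta(z)\|\le e^{C_1\tau},\qquad z\in I+i\mu[-1,1].
\end{equation}

Now let $\im z=\ve\mu$ with $\ve>0$ fixed. Choose $R<R'<R''<R_1$, and a Gevrey cut-off $\chi$ supported in $B_{R_1}$ and equal to $1$ near $\overline{B_{R''}}$. Let $\psi\in C_0^\infty(\R^3\setminus0;[0,1])$ equal $1$ where $\la\xi\ra\in I$. Let $b$ be smooth and nondecreasing, equal to $0$ below $R'^2$ and to $1$ above $R''^2$. Put
\[
g(x,\xi)=\chi(\ve'x)\,b\big(|x|^2-\psi(\xi)|\xi|^{-2}(x\cdot\xi)_+^2\big).
\]
Then $\xi\cdot\partial_xg\le C\ve'$ for $\la\xi\ra\in I$, so Lemma~\ref{le:fbi} applies to both choices of $U$ when $\ve'$ is small. Moreover $g=0$ for $r\le R'$. With $\check g(x,\xi)=g(x,-\xi)$, we have $g+\check g\ge1$ for $R''\le r\le R_1$.

For unit vectors $f,f'\in L^2(B)$ put $u=(\D_0-iW_0-z)^{-1}f$ and $v=G_0^*f'=\Theta^{-1}G_0\Theta f'$. The transforms of $f$ and $f'$ are $O(e^{-c/h})$ in $L^2(r>R')$. Hence
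\[
\|e^{\tau g}\Tc u\|+\|e^{\tau\check g}\Tc v\|\le C/\mu .
\]
We have $\chi u=G_0f+G_0[\D_0,\chi]u$, and $\Tc[\D_0,\chi]u$ is $O(e^{-c/h})$ outside $R''\le r\le R_1$. Using \eqref{conj} for $\nabla\chi$, we obtain
\[
|\la\Delta f,f'\ra|=|\la\Tc[\D_0,\chi]u,\Tc v\ra|\le C\mu^{-2}e^{-\tau}\le e^{-\tau/2}.
\]
Apply the two constants theorem in $I+i\mu[-1,\ve]$. Seen from $\Omega_M$, the top side has harmonic measure at least $1-C\ve$. Since $C_1$ is independent of $\ve$, a small $\ve$ gives $\|\Delta\|\le e^{-\tau/4}$ on $\Omega_M$.

Finally let $(\J_0-z)u=f\in L^2(B)$. Pair this equation with $e^{2\varphi/h}u$, where $\varphi=\frac12\delta_0\min((r-R_2)_+,\delta)$, and take imaginary parts. This gives
\[
\|u\|_{r>R_2+\delta}\le e^{-c/h}(\|u\|_{B_{R_2}}+\|f\|).
\]
If $\chi_1\in C_0^\infty(B_{R_2+2\delta})$ equals $1$ on $B_{R_2+\delta}$, then
\[
(\D_0-iW_0-z)\chi_1u=f+O(e^{-c/h})(\|\chi_1u\|+\|f\|).
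\]
By \eqref{crude}, $\chi_1u=(\D_0-iW_0-z)^{-1}f+O(e^{-c/2h})\|f\|$. This proves injectivity, hence invertibility, and the estimate.
\end{proof}

\begin{proposition}\label{pr:crit}
If $V$ satisfies $(\mathbf R_\sigma)$ for some $\sigma<1/s$, then the CAP method is exact to all orders for $(V,W)$.
\end{proposition}
\begin{proof}
Let $A_W=1+V(\J_0-z)^{-1}$ on $L^2(B)$. Since $\J-z=(1+V(\J_0-z)^{-1})(\J_0-z)$, the eigenvalues of $\J$ are the zeros of $\det_4A_W$, with multiplicities.

Let $N\ge5$, and let $\mathcal U$ be the union of the open discs of radius $h^N$ about the resonances in $\Omega_{M+2}$. Its components have diameter $O(h^{N-3})$. By Lemma~\ref{le:area} and Proposition~\ref{pr:refl}, applied with an exponent in $(\sigma,1/s)$, the operators $A+t(A_W-A)$, $0\le t\le1$, are invertible on $\Omega_{M+1}\setminus\mathcal U$. So $\J$ has no eigenvalue there. By the argument principle, each component meeting $\Omega_M$ contains equally many eigenvalues and resonances. We pair them arbitrarily.
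\end{proof}

\section{Green's function near the boundary}\label{se:green}
In this section $V$ ranges over a bounded subset of $\Vc$, and all estimates are uniform. Fix $M$, $N$ and $0<\ve<1/30$. Let $n$ be a large integer, and assume
\begin{equation}\label{range}
n\le1/h\le n+1,\qquad z\in\Omega_M(1/n),\qquad \im z\le-n^{-N},
\end{equation}
and that $z$ is not a resonance. Put $d=n^{-\ve}$ and $\eta=d^3$. Let $S_i$ be the sphere of radius $\rho_i$, where
\[
\rho_i=R-(3-i)d\quad(i=-1,0,1,2),\qquad\rho_3=R+1,\qquad\rho_4=R+2 .
\]
As $V$ vanishes to infinite order on $\partial B$, it is $O(h^\infty)$ with all its derivatives for $r\ge R-5d$.

\subsection{Flux and angular localization}
Green's formula gives
\begin{equation}\label{flux}
h\int_{\partial B_\rho}\big(|P_+u|^2-|P_-u|^2\big)\,dS=2|\im z|\,\|u\|_{B_\rho}^2-2\im\la(\D-z)u,u\ra_{B_\rho}.
\end{equation}
We call the integral on the left the flux of $u$. The next lemma is in the spirit of Bony and Petkov \cite{BP}.

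\begin{lemma}\label{le:ext}
Let $f$ be a compactly supported distribution with $G_0f\in L^2(B)$, and let $u_s=Gf-G_0f$. Then
\begin{equation}\label{ext}
\|u_s\|_{H^1(B_*)}\lesssim\|u_s\|_{S_i}+\|G_0f\|_B,\qquad0\le i\le4 .
\end{equation}
Moreover $\|G\|_*\lesssim1+g_*$, where $g_*=\max_{S_3\times S_4}|G(x,y)|$.
\end{lemma}
\begin{proof}
Since $(\D-z)u_s=-VG_0f$, identity \eqref{flux} bounds $u_s$ in $L^2(B_{\rho_i})$. Now use $u_s=-G_0V(G_0f+u_s)$. The contribution of $u_s$ outside $B_{\rho_i}$ can be absorbed, because $V=O(h^\infty)$ there. This proves \eqref{ext}.

For point sources at $y\in S_4$, and $i=3$, we get $\|G(\cdot,y)\|_B\lesssim1+g_*$. By \eqref{transp}, $\tilde G:L^2(B)\to L^2(S_4)$ obeys the same bound. Then \eqref{ext} for $\tilde G$, with $i=4$, bounds $\|1_B\tilde G1_B\|=\|1_BG1_B\|$, and hence $A^{-1}$ and $\|G\|_*$.
\end{proof}

\begin{lemma}\label{le:band}
Let $\rho\in\{\rho_{-1},\rho_0\}$, $\ell\ge(1+\eta)\rho\re\lambda$ and $\zeta\in\{z,\bar z\}$. Let $\mathcal O$ be the shell $|r-\rho|<\eta\rho/2$ or the ball $r<\rho+\eta\rho/2$. Suppose that $\|v\|_{\mathcal O}\lesssim1$ and $\|(\D_0-\zeta)v\|_{\mathcal O}=O(h^\infty)$. Then $(1-\Pi_\ell)v=O(h^\infty)$ in $L^2(\partial B_\rho)$ and, in the case of the ball, also in $L^2(B_\rho)$.
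\end{lemma}
\begin{proof}
If $w=(1-\Pi_\ell)w\in H_0^1(\mathcal O)$, then
\[
\|\D_0w\|^2=\|w\|^2+\|h\nabla w\|^2\ge(|\zeta|+c\eta)^2\|w\|^2 .
\]
Therefore $\eta(\|w\|+\|h\nabla w\|)\le C\|(\D_0-\zeta)w\|$. Apply this to nested radial cut-offs of $(1-\Pi_\ell)v$. Each step gains a factor $Ch/\eta^2\le h^{1/2}$, and the trace theorem completes the proof.
\end{proof}

\subsection{Spreading of sources}
Waves emitted from a given set cannot all be confined to a set of smaller measure. If they are emitted from two spheres, there is a strict gain.

\begin{proposition}\label{pr:spread}
Let $1\lesssim a\le3/4$, and let $X_i\subset S_i$ be measurable.
\begin{enumerate}
\item[1.] Let $i\in\{1,2\}$. If $|X_0|\ge a$ and $|G|\le e^{-1/d}$ on $(S_i\setminus X_i)\times X_0$, then $|X_i|\ge(1-Cd^3)a$.
\item[2.] If $|X_1|,|X_2|\ge a$ and $|G|\le e^{-1/d}$ on $(S_0\setminus X_0)\times(X_1\cup X_2)$, then $|X_0|\ge(1+cd^2)a$.
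\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that the source sets have measure exactly $a$. Put
\[
\ell_-=\lfloor(1-\eta)\rho_0\re\lambda\rfloor,\qquad\ell_+=\lceil(1+\eta)\rho_0\re\lambda\rceil,\qquad\Pi_\pm=\Pi_{\ell_\pm}.
\]
Let $X$ be the set to be estimated and $S$ its sphere. We shall construct a space $\Fc$ of densities $\varphi$ on the source sets. Let $f$ be the single layer with density $\varphi$, and $u=Gf$. Normalize so that $\|\varphi\|+\|u\|_S=1$. Then $\|u\|_{B_*}\lesssim1$ by \eqref{ext}. We shall prove, with $P=P_\uparrow$ in part 1 and $P=P_+$ in part 2, that
\begin{equation}\label{goal}
\|(1-\Pi_+)u\|_S=O(h^\infty),\qquad1\lesssim\|Pu\|_S .
\end{equation}
By hypothesis $u=O(h^\infty)$ on $S\setminus X$. So the linear map $\varphi\mapsto p=\Pi_+Pu|_S$ is injective on $\Fc$, and $\|p\|_X^2\ge(1-h)\|p\|_S^2$. By \eqref{trace},
\begin{equation}\label{count}
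2\ell_+(\ell_++1)|X|\ge(1-h)\dim\Fc .
\end{equation}

\smallskip\noindent
1. By \eqref{trace}, at least $2(1-h)a\ell_-^2$ eigenvalues of $\Pi_-P_-1_{X_0}\Pi_-P_-$ are at least $ha$. Let $\Fc$ be $1_{X_0}$ times the span of their eigenvectors. For $\varphi\in\Fc$ we have $\varphi=P_-\varphi$ and $\|\varphi\|\lesssim\|\Pi_-\varphi\|$. In view of \eqref{count}, it remains to prove \eqref{goal}.

Let $f=\varphi\,dS$. Up to $O(h^\infty)$ in $H^1(B_*)$, the function $u$ equals
\[
u^\sharp=G_0(f-1_{B_{\rho_0}}Vu).
\]
For a unit vector $\psi=(1-\Pi_+)\psi\in L^2(S_i)$, Lemma~\ref{le:band} shows that $G_0^*(\psi\,dS)$ is $O(h^\infty)$ on $S_0$ and on $B_{\rho_0}$. The first half of \eqref{goal} follows by duality.

For $r>\rho_0$, each partial wave of $u^\sharp$ is a multiple of
$\hs_\ell(\lambda r)\Phi^+\pm\frac k{z+1}\hs_{\ell\mp1}(\lambda r)\Phi^-$.
Let $u_{\rm e}$ and $u_{\rm i}$ be the traces of $\Pi_-u$ on $S_0$ from the exterior and the interior. By \eqref{debye}, the Hankel functions involved and their reciprocals are $\lesssim1$, so
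\begin{equation}\label{outer}
\|u_{\rm e}\|+\|u\|_{S_i}\lesssim\|P_\uparrow u\|_{S_i}+O(h^\infty).
\end{equation}
The flux of $u$ through $S_{-1}$ is nonnegative by \eqref{flux}, and $u=\Pi_-u+O(h^\infty)$ there by Lemma~\ref{le:band}. Between $S_{-1}$ and $S_0$ we have $(\D_0-z)\Pi_-u=O(h^\infty)$, so the flux of $\Pi_-u$ is nondecreasing up to $O(h^\infty)$. Thus $\|P_-u_{\rm i}\|\le\|P_+u_{\rm i}\|+O(h^\infty)$. The jump relation
\[
-ih\alpha_r(u_{\rm e}-u_{\rm i})=\Pi_-\varphi
\]
gives $P_+u_{\rm i}=P_+u_{\rm e}$, and then $\|\Pi_-\varphi\|\le2h\|u_{\rm e}\|+O(h^\infty)$. Together with \eqref{outer}, this proves \eqref{goal}.

\smallskip\noindent
2. Let $\pi_\ell$ be the projection onto scalar spherical harmonics of degree $\ell$. Put $m=\ell_-^2$ and
\[
\pi_*=\sum_{\ell<\ell_-}\pi_\ell,\qquad\Ec=\sum_{\ell<\ell_-}e_\ell\pi_\ell,\qquad e_\ell=\frac{\hs_\ell(\lambda\rho_2)}{\hs_\ell(\lambda\rho_1)},
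\]
with $e_\ell=0$ for $\ell\ge\ell_-$. By \eqref{debye}, $c\le|e_\ell|\le C$ for $\ell<\ell_-$. For $\ell_-/3\le\ell\le2\ell_-/3$ it also gives
\[
\frac{e_{\ell+1}}{e_{\ell-1}}=\exp\Big(2i\arccos\frac{\ell}{\rho_1\re\lambda}-2i\arccos\frac{\ell}{\rho_2\re\lambda}\Big)+O(h\log\tfrac1h),
\]
whence $|e_{\ell+1}-e_{\ell-1}|\ge cd$.

The kernel of $\Ec$ is $e(\cos\theta)=\sum(2\ell+1)e_\ell L_\ell(\cos\theta)$, where $\theta$ is the angle between the two points and $L_\ell$ is the Legendre polynomial. The three-term recurrence gives
\[
\int_{S^2}|e|^2\sin^2\theta=\sum_\ell\frac{\ell(\ell+1)}{2\ell+1}|e_{\ell+1}-e_{\ell-1}|^2\ge cd^2m .
\]
The operator with kernel $|e|^2$ acts on harmonics of degree $l$ as multiplication by $\mu_l=\int|e|^2L_l$. Laplace's integral for $L_l$ gives $|L_l(\cos\theta)|\le1-\frac14\sin^2\theta$ for $l\ge1$, so $\mu_0-|\mu_l|\ge cd^2m$.

On the range of $\pi_*$ consider $T_1=\pi_*1_{X_1}\pi_*$ and $T_2=\Ec1_{X_2}\Ec^*$. Separating the mean values of the indicator functions, we get
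\begin{equation}\label{gap}
\tr\big((1-T_1)T_2\big)=\iint_{(S^2\setminus X_1)\times X_2}|e|^2\ge cd^2m\,a(1-a).
\end{equation}
Let $Z$ be the spectral projection of $T_1+T_2$ for $[h^2a^2,\infty)$. Then $\|T_2-ZT_2Z\|\le Cha$ and $\tr(ZT_1)\ge(1-h)am$. Hence the left side of \eqref{gap} is at most
\[
C\tr\big(Z(1-T_1)Z\big)+Cham\le C(\rank Z-am)+2Cham .
\]
It follows that $\rank Z\ge(1+cd^2)am$.

For pairs $\varphi=(\varphi_1,\varphi_2)$ of upper spinors supported in $X_1$ and $X_2$, put $\Lambda\varphi=\pi_*\varphi_1+\Ec\varphi_2$. On each of the two components, $\Lambda\Lambda^*=T_1+T_2$. So there is a space $\Fc$ of dimension at least $2(1+cd^2)a\ell_-^2$ on which $\|\Lambda\varphi\|\ge ha\|\varphi\|$. Since $\eta=d^3$, it again remains to prove \eqref{goal}. Its first half is Lemma~\ref{le:band}.

Let $f=\rho_1^{-2}\varphi_1\,dS+\rho_2^{-2}\varphi_2\,dS$. For a unit upper spinor $Y=\pi_*Y$ define
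\[
\psi=(\D_0+\bar z)\sum_{\ell<\ell_-}\overline{\hs_\ell(\lambda r)/\hs_\ell(\lambda\rho_1)}\;\pi_\ell Y .
\]
Then $(\D_0-\bar z)\psi=0$, $|\psi|\lesssim1$ for $\rho_0\le r\le R+3$, and $\la f,\psi\ra=4\pi(1+z)\la\Lambda\varphi,Y\ra$. Pair $(\D_0-z)u=f-Vu$ with $\psi$ over this shell. The outer boundary term vanishes, because in each partial wave it is the Wronskian of two outgoing solutions. Hence $\|\Lambda\varphi\|\lesssim\|u\|_{S_0}+O(h^\infty)$. Finally $\|u\|_{S_0}^2\le2\|P_+u\|_{S_0}^2$ by \eqref{flux}, and \eqref{goal} follows.
\end{proof}

\subsection{Products of solutions}
Put
\begin{equation}\label{jT}
j=\lceil d^{-16}\rceil,\qquad T=e^{j^{3/2}},\qquad\Gamma=e^{j^{5/4}},\qquad J=Kj,
\end{equation}
where $K$ is a large absolute integer. The next lemma shows that Hermitian perturbations move $G(x,y)$ in two independent real directions. This is what will allow us to treat all $h$ at once.

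\begin{lemma}\label{le:prod}
Let $w\in S_0\cup S_1\cup S_2$. Suppose that $(\D-z)u=(\D-\bar z)v=0$ and $|u|,|v|\le T^2$ for $|x-w|\le d/2$, and that $|u(w)||v(w)|\ge1$. Among the numbers $\int\phi_Q\la H_\nu u,v\ra\,dx$, with $Q$ a dyadic cube of side $2^{-J}$ in this ball, there are two, $I_1$ and $I_2$, such that
\[
|e_1I_1+e_2I_2|\ge2^{-4J-1}|u(w)||v(w)|\qquad\text{for every unit vector }e\in\R^2 .
\]
\end{lemma}
\begin{proof}
Let $I_1$ have the largest modulus, and multiply $u$ by a phase to make $I_1$ real. It suffices to find $I_2$ with $|\im I_2|\ge2^{-4J}|u(w)||v(w)|$.

Let $w'$ maximize $|u||v|e^{-\chi}$ on the ball, where $\chi(x)=d\la(x-w)/h\ra$. Then $|w'-w|\le Chd^{-1}\log T=o(d)$ and $|u(w')||v(w')|\ge|u(w)||v(w)|$. Rescale so that $|u(w')|=|v(w')|=1$.

\emph{Step 1: $|u|,|v|\le2^j$ for $|x-w'|\le2^{-2j}$.} Let $m(\varrho)=\sup|u|\cdot\sup|v|$, both suprema over $|x-w'|\le\varrho$. Then $1\le m\le T^4$. Fix a large constant $K_0$. By the pigeonhole principle there is $\varrho\in[2^{-2j},2^{-j}]$ with $m(K_0\varrho)\le e^pm(\varrho)$, where $p=\lceil C\sqrt j\rceil$.

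Dilate the ball of radius $\varrho$ to $B_1$, and divide $u$ and $v$ by their suprema on it. On $B_{K_0}$ the new functions are bounded by $e^p$, and $\alpha\cdot\nabla$ maps them to $O(2^{-j}e^p/h)$. Subtracting convolutions with the fundamental solution of $\alpha\cdot\nabla$, we see that they are harmonic up to $O(2^{-j/2})$. So on $B_1$ they differ from polynomials of degree $p$ by at most $(C/K_0)^p+O(2^{-j/2})$, with $C$ absolute.

Consider the segment joining their two maximum points. By the Remez inequality, each polynomial has modulus at least $C_1^{-p}$ on more than half of it, with $C_1$ absolute. If $K_0$ is large, both functions therefore exceed $C_1^{-p}/2$ at a common point. Since $|u||v|\le2$ on the original ball, $m(\varrho)\le8C_1^{2p}$. This proves Step 1. By elliptic regularity, the derivatives of $u$ and $v$ of order at most $3$ are $O(2^{7j})$ on the ball of half that radius.

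\emph{Step 2.} Suppose all the imaginary parts are less than $2^{-4J}$. Then $uv^*-vu^*=O(2^{(C-K)j})$ for $|x-w'|\le2^{-2j-2}$. By interpolation, its derivatives of order at most $2$ at $w'$ are $O(2^{(C-K/3)j})$. Put $a=\re\la u,v\ra/|u|^2$. For $K$ large, the functions $v-au$ and $|u||v|-|a||u|^2$ have derivatives of order at most $2$ that are $O(2^{-j})$ at $w'$. Changing the sign of $v$ if necessary, $a(w')=1+O(2^{-j})$.

All the following identities are evaluated at $w'$. Let $E=\re z$ and $b=|h\nabla u|$. Subtracting the equations for $u$ and $v$ gives
\[
h(\alpha\cdot\nabla a)u=2(\im z)u+O(h^\infty),\qquad\text{so}\qquad h|\nabla a|=(2+o(1))|\im z| .
\]
Apply $\D_0+z$ and $\D_0+\bar z$ to the same equations. This shows that $(h^2\Delta+k^2)u$ and $(h^2\Delta+\bar k^2)v$ are $O(h^\infty)(1+b)$. Replace $v$ by $au$, pair with $u$ and take imaginary parts. The term containing $\Delta a$ is real and drops out, leaving
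\[
2h\nabla a\cdot\im\la h\nabla u,u\ra=4E\im z+O(h^\infty)(1+b).
\]
As $|\im z|\ge n^{-N}$, we obtain $b\ge E-o(1)$. Since $\re k^2=E^2-1+o(1)$,
\[
h^2\Delta(|u||v|)=h^2\Delta\re\la u,v\ra+o(1)=2b^2-2\re k^2+o(1+b^2)\ge2-o(1).
\]
But at a maximum of $|u||v|e^{-\chi}$ the left side is at most $h^2(\Delta\chi+|\nabla\chi|^2)=O(d)$. This is a contradiction.
\end{proof}

\section{Proof of main results}
\subsection{Almost every potential}
We keep the notation of Section~\ref{se:green}.

\begin{proposition}\label{pr:prob}
Fix a large $n$, and $z$ as in \eqref{range}. With probability at least $1-C2^{-j}$, the potential $V_0+q$ satisfies $\|G(z)\|_*<T$ for all $h$ with $n\le1/h\le n+1$.
\end{proposition}
\begin{proof}
Condition on $V'=V_0+q-q_J$. Consider the two consecutive paths
\[
(V,h)=\Big(tV'+q_J,\ \frac1n\Big),\qquad(V,h)=\Big(V'+q_J,\ \frac1{n+t}\Big),\qquad0\le t\le1 .
\]
At the start $V=O(h^\infty)$, so $\|G\|_*\lesssim1$. By continuity it suffices to show that $\|G\|_*$ never equals $T$.

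Call $(x,y)\in S_i\times S_{i'}$, $0\le i\ne i'\le4$, \emph{good} if, at every point of the paths where $\|G\|_*\le T$,
\begin{equation}\label{tri}
|G(x,w)|\,|G(w,y)|\le\Gamma\big(1+|G(x,y)|\big)\qquad\text{for all }w\in(S_0\cup S_1\cup S_2)\setminus(S_i\cup S_{i'}).
\end{equation}

\emph{Step 1: a fixed pair is good with probability at least $1-2^{-3j}$.} Fix a path, a matrix entry $g$ of $G(x,y)$, and two of the coefficients of $q_J$. Call them $\omega=(\omega_1,\omega_2)$ and freeze the others. The bounds on $G_0$ persist when $1/h$ has bounded imaginary part. By \eqref{det} and \eqref{kernel}, $F$ and $Fg$ are therefore holomorphic in $(t,\omega)$ on the polydisc of radius $10$, and bounded there by $\exp(n^C)$. Also $|F|\ge\exp(-n^C)$ wherever $\|G\|_*\le T$. Let $\tilde g$ be the quotient of the Taylor polynomials of $Fg$ and $F$ of degree $n^{C'}$, with $C'$ large. Then $|g-\tilde g|+|\nabla_\omega(g-\tilde g)|\le1$ at the real points where $\|G\|_*\le T$.

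Apply Lemma~\ref{le:rat} to $\tilde g$ with $L=2^{10J}$. There are $O(2^{6J})$ choices of path, entry and coefficients. So, outside an event of probability $n^{C}2^{-4J}\le2^{-3j}$, for every choice and every $t$ with $\|G\|_*\le T$ there is a unit vector $e\in\R^2$ such that
\[
|e\cdot\nabla_\omega g|\le2^{10J+1}(1+|g|).
\]
The derivative of $g$ with respect to $\omega_{Q,\nu}$ is
\[
-\frac1{J!}\int\phi_Q\la H_\nu u,v\ra\,dx,
\]
where $u$ is a column of $G(\cdot,y)$ and $v$ is a column of $G(x,\cdot)^*$. By \eqref{point}, Lemma~\ref{le:prod} applies unless $|u(w)||v(w)|<1$. In either case
\[
|u(w)||v(w)|\le2^{14J+2}J!\,(1+|g|).
\]
This implies \eqref{tri}, because $J\log J=o(j^{5/4})$.

By Markov's inequality, with probability at least $1-C2^{-j}$ the pairs that are not good have measure at most $2^{-2j}$ in each product of spheres. We assume this from now on.

\emph{Step 2.} Suppose that $\|G\|_*=T$ at some point of the paths. Then $T\lesssim g_*$ by Lemma~\ref{le:ext}. By \eqref{point} for derivatives, the set where $|G|\ge g_*/2$ has measure at least $h^C$ in $S_3\times S_4$. Choose a good pair $(x_0,y_0)$ in this set such that, for $i=0,1,2$, both $(x,y_0)$ and $(x_0,x)$ are good for all $x\in S_i$ outside a set of measure $2^{1-j}$. Put
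\[
a_i(b)=\big|\{x\in S_i:\ |G(x,y_0)|\ge b\}\big| .
\]
By \eqref{ext} and elliptic regularity, $g_*\lesssim\|G(\cdot,y_0)\|_{S_0}$. Hence $1\lesssim a_0(g_*/\Gamma)$.

Let $b\ge\Gamma^2$, and let $x,w$ lie on different spheres among $S_0,S_1,S_2$. Suppose that $|G(w,y_0)|\ge b$, that $|G(x,y_0)|<b\Gamma^{-2}$, and that $(x,y_0)$ is good. Then \eqref{tri} gives
\[
|G(x,w)|\le2/\Gamma\le e^{-1/d}.
\]
We may therefore apply the two parts of Proposition~\ref{pr:spread} in turn, adding the exceptional points $x$ to the sets being estimated. For $b\ge\Gamma^4$ and $1\lesssim a_0(b)\le\frac12$ this yields
\[
a_0(b\Gamma^{-4})\ge(1+cd^2)\,a_0(b).
\]
After at most $l=\lceil d^{-3}\rceil$ steps we reach $a_0(g_*\Gamma^{-5l})>\frac12$. The condition $b\ge\Gamma^4$ holds throughout, since
\begin{equation}\label{sizes}
l\log\Gamma=O(d^{-23}),\qquad\log g_*\ge\tfrac12d^{-24}.
\end{equation}
By \eqref{transp} the same argument applies to $G(x_0,\cdot)$. So there is $w\in S_0$ at which both functions are at least $g_*\Gamma^{-5l}$. Then \eqref{tri} for $(x_0,y_0)$ gives $g_*^2\Gamma^{-10l}\le\Gamma(1+g_*)$, contradicting \eqref{sizes}.
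\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ae}]
Let $Z_n$ be the set of $z$ as in \eqref{range} for which the conclusion of Proposition~\ref{pr:prob} fails. Its expected area is at most $C2^{-j}$, and $j\ge n^{16\ve}$. By the Borel--Cantelli lemma, almost surely its area is at most $2^{-j/2}$ for all large $n$.

The part of $\Omega_M$ where $|\im z|<n^{-N}$ has area $O(h^N)$, and $\|G\|_*\le n^N$ where $\im z\ge n^{-N}$. Also $T\le\exp(h^{-25\ve})$. Letting $M$, $N$ and $1/\ve$ run through the large integers proves part 1. Part 2 follows from Proposition~\ref{pr:crit}.
\end{proof}

\subsection{Radial potentials}
\begin{lemma}\label{le:ode}
Let $V$ be radial, $1\le E\le M$ and $0<\ve<\frac14$. In each partial wave of $H^1(B)$ there is a subspace of codimension $O(h^{-1/2-\ve})$ on which $\|(\D-E)u\|_B\ge h^{1-\ve}\|u\|_B$. This is uniform in $\kappa$ and $E$.
\end{lemma}
\begin{proof}
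Choose nodes $c_0h=r_0<r_1<\dots<r_m=R$ whose square roots are equally spaced, with step comparable to $h^{1/2+\ve}$. Require $u$ to vanish at the nodes. It then suffices to prove the estimate on each piece. The inequality $\|\D_0u\|\ge\|h\nabla u\|$ does so on $B_{r_0}$ if $c_0$ is small, and on the pieces where $h|\kappa|/r$ exceeds a large constant.

Consider one of the other pieces. Its length $l$ is comparable to $h^{1/2+\ve}r^{1/2}$. On it $|\Ms|\le C$ and $|\Ms'|\le C/r$, and the real function $p=\det\Ms$ satisfies $|p''|\le C/r^2$. Put $\vartheta=h/l$, so that $h/r$ and $l^2/r^2$ are $o(\vartheta^2)$. Suppose that
\[
\|f\|=1,\qquad hf'=\Ms f+g,\qquad\|g\|\le h^{1-\ve}.
\]
Then $\|g\|$ is both $o(\vartheta)$ and $o(\vartheta^2)$. Put $w=\Ms f$. Since $\Ms^2=-p$,
\[
hf'=w+g,\qquad hw'=-pf+\tilde g,\qquad\|\tilde g\|=o(\vartheta^2).
\]
Let $p_1$ be a value of $p'$ on the piece. Using $pf=-\Ms w$, we see that $\Ec=|w|^2+p|f|^2$ satisfies
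\[
h\Ec'=hp_1|f|^2+e,\qquad\int|e|\le o(\vartheta^2)\|w\|+Chl/r^2 .
\]
As $\Ec$ vanishes at both ends, $h|p_1|\le\int|e|$. Consequently
\[
\Big|\int\Ec\Big|\le2\vartheta^{-1}\int|e|=o(\vartheta)\|w\|+o(\vartheta^2).
\]
Integrating $h\la f,w\ra'$ gives the same bound for $\int(|w|^2-p|f|^2)$. Adding the two, we get $\|w\|=o(\vartheta)$. Then $\|hf'\|=o(\vartheta)$, contrary to Poincar\'e's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rad}]
We restrict all operators to one partial wave of $L^2(B)$. If $|\kappa|\ge h^{-C}$ then $\|G_0V\|\le\frac12$, so only polynomially many partial waves need attention.

Let $\gamma=Mh\log\frac1h$, $z_0=E+i\gamma$ and $|z-z_0|\le20\gamma$. By Lemma~\ref{le:ode}, $G(z_0)$ is the sum of an operator of norm $O(h^{\ve-1})=o(1/\gamma)$ and one of rank $O(h^{-1/2-\ve})$. Put
\[
N(z)=1-(z-z_0)G_0(z_0),\qquad\varrho(z)=N(z)G_0(z)-G_0(z_0).
\]
The range of $\varrho(z)$ consists of solutions of $(\D_0-z_0)u=0$ in $B$, so $\varrho(z)$ has rank at most one. With $\mathcal C=(1+G_0(z_0)V)^{-1}=1-G(z_0)V$ we have
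\[
\mathcal C\,N(z)\,(1+G_0(z)V)=1-(z-z_0)G(z_0)+\mathcal C\varrho(z)V=(1+o(1))\,(1+\mathcal K(z)).
\]
Here $\mathcal K$ is holomorphic, has rank $O(h^{-1/2-\ve})$ and norm $\lesssim1$, and $\mathcal K(z_0)=0$. Thus $\Delta=\det(1+\mathcal K)$ satisfies
\[
\Delta(z_0)=1,\qquad|\Delta|\,\big(1+\|(1+\mathcal K)^{-1}\|\big)\le\exp(h^{-1/2-2\ve}).
\]
By \eqref{cartan} with $t=h^{-\ve}$, the operator $G=(1+G_0V)^{-1}G_0$ has norm at most $\exp(Ch^{-1/2-3\ve})$ for $|z-z_0|<3\gamma$, outside a set of area $O(h^\infty)$. Summing these areas over the partial waves, and over discs covering $\Omega_M$, proves $(\mathbf R_\sigma)$ for $\sigma>\frac12$. Proposition~\ref{pr:crit} gives the rest.
\end{proof}

\subsection{Spurious eigenvalues}
A very flat barrier top produces a regular solution that is almost exactly outgoing, for $z$ in a whole disc. A faint oscillation in $W$ then turns any chosen point of the disc into an eigenvalue. Oscillating potentials were used to create resonances by Rouleux \cite{Ro1}.

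\begin{proof}[Proof of Theorem~\ref{th:no}]
Choose $\sigma\in(1/s,1/2)$, $s_0\in(1,2)$ and an integer $m$ such that $s_0\sigma<\frac12-\frac1{2m}$. Let $\Psi\in\Gc^{s_0}$ equal $r^{2m}$ near $0$, be positive for $r>0$, and equal $1$ for $r\ge R/2$. Put
\[
V=\tfrac12(1+\beta)(1-\Psi(r)),\qquad n=\lfloor h^{-\sigma}\rfloor .
\]
Since there are only $O(h^{-3})$ resonances nearby, we can choose $z=z(h)$ with $|z-2+ih|\le h/2$ and $\dist(z,\Res\D)\ge ch^{5/2}$.

We work in a partial wave with $\kappa=-1$. For $f=f^+$, the system \eqref{ode} reduces to
\[
h^2f''+p^2f=0,\qquad p^2=(z+1)(z-2+\Psi),\qquad f^-=\frac{hf'-hf/r}{z+1}.
\]
Regularity at the origin means $f(0)=0$. Let $\mathbf f$ be the solution of the free system with first component $e^{ikr/h}$.

\emph{Step 1: for $r\ge R$, a regular solution equals $\mathbf f+O(e^{-2n})$, locally uniformly.} Put $r_h=r+h^{1/2m}$. On $[0,R]$ we have $\im p^2\le-h$, the modulus $|p|$ is comparable to $r_h^m$, and
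\[
|\partial_r^l(p^2)|\le C^l\,l!^{s_0}r_h^{-l}|p|^2 .
\]
Take the root with $\re p>0>\im p$, and define
\[
\phi_0=0,\qquad\phi_{l+1}=-\tfrac12\phi_l^2+\frac{ih}{2p^2}\big(p(1+\phi_l)\big)' .
\]
The values $\phi_0(r),\dots,\phi_l(r)$ do not change if $p^2$ is replaced by its Taylor polynomial of degree $l$ at $r$. This polynomial stays within $|p(r)|^2/2$ of $p(r)^2$ on a complex disc of radius $cr_hl^{1-s_0}$. Apply Cauchy's estimate $l$ times, each time shrinking the disc by $1/(2l)$ of its initial radius. This gives
\[
|\phi_l-\phi_{l-1}|\le\big(Cl^{s_0}hr_h^{-m-1}\big)^l,\qquad1\le l\le n+1,
\]
the bracket being $o(1)$ by our choice of $m$. Hence $|\phi_n|\le Chr_h^{-m-1}$ and $\phi_{n+1}-\phi_n=O(e^{-3n})$. The function $\tilde f=\exp\big(\frac ih\int_R^rp(1+\phi_n)\big)$ therefore satisfies
\[
h^2\tilde f''+p^2\tilde f=2p^2(\phi_{n+1}-\phi_n)\tilde f,\qquad|\tilde f(r)|\lesssim\exp\Big(-\frac1h\int_r^R|\im p|\Big).
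\]
Since $|\im p|\ge c\sqrt h$ for $r\le h^{1/2m}$, we have $\tilde f(0)=O(e^{-3n})$.

Normalize the regular solution by $|f(R)|+|hf'(R)|=1$. The identity
\[
h^2\im(f'\bar f)(R)=\int_0^R|\im p^2|\,|f|^2
\]
and the equation give $\|f\|_{(0,R)}+|f'(0)|\lesssim1$. Integrating the derivative of the Wronskian of $f$ and $\tilde f$, we find $hf'(R)-ikf(R)=O(e^{-2n})$. As $\im k=O(h)$, Step 1 follows.

\emph{Step 2: creating an eigenvalue.} Let $W'\in\Gc^{s_0}$ be a real radial absorber vanishing for $r\le b$, where $b>R_1$. Let $u$ be the spinor corresponding to $\mathbf f$, cut off smoothly near the origin inside $B_{R/2}$. Then $u=G_0(\D_0-z)u$. By Proposition~\ref{pr:refl} with exponent $\frac12$,
\[
(\D_0-iW'-z)^{-1}(\D_0-z)u=u+O(e^{-3n})\quad\text{in }L^2(B).
\]
So the radial system with absorber $W'$ has a solution $f_2$, square integrable at infinity, that equals $\mathbf f+O(e^{-2n})$ on $[R,b]$.

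Choose $b'\in(R_1,b)$ and a nonzero $\chi\ge0$ in $\Gc^{s_0}$ supported in $(b',b)$. For complex $|\zeta|\le1$ put
\[
W''=e^{-n}\chi(r)\big(1+\re(\zeta e^{-2ir\re k/h})\big)\ge0 .
\]
Let $f_1$ be the regular solution of Step 1, continued with the absorber $W'+W''$. On $[R,b]$ it equals $\mathbf f+O(e^{-n}/h)$. The Wronskian $\mathcal W=f_1^+f_2^--f_1^-f_2^+$ is $O(e^{-2n})$ at $R$, and $h\mathcal W'=iW''(f_1^+f_2^++f_1^-f_2^-)$. Since $1-k^2/(z+1)^2=2/(z+1)$,
\[
-ihe^n(z+1)\,\mathcal W(b)=\zeta\int\chi(r)e^{-2r\im k/h}\,dr+O(h).
\]
The left side is continuous in $\zeta$ and has winding number one on $|\zeta|=1$, so it vanishes for some $\zeta$. For this choice, $z$ is an eigenvalue of $\D-i(W'+W'')$. Moreover, because $\sigma>1/s$,
\begin{equation}\label{gev}
\sup_l\ l!^{-s}\|\partial_r^lW''\|_\infty\le C_\chi\exp(-n+Ch^{-1/s})\longrightarrow0\qquad(h\to0).
\end{equation}

\emph{Step 3: iteration.} The absorber $W'+W''$ lies in $\Gc^{s_0}$ and vanishes for $r\le b'$, so Step 2 can be repeated. We obtain increments $W_l''$ and parameters $h_l\to0$. Choose $h_l$ so small that the norm in \eqref{gev} is at most $2^{-l}$. Isolated eigenvalues of finite multiplicity are stable under small bounded perturbations. We can therefore also arrange that all later increments together leave an eigenvalue within $h_l^3$ of $z(h_l)$. Then $W=W'+\sum_lW_l''$ belongs to $\Gc^s$ and has the required properties.
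\end{proof}

\appendix
\section{Logarithmic derivatives of rational functions}
\begin{lemma}\label{le:rat}
Let $g=P_1/P_2$, where $P_1,P_2\in\C[t,\omega_1,\omega_2]$ have degree at most $p$, and let $L>0$. Outside a set of $\omega\in[-1,1]^2$ of measure at most $Cp^5/L$, the following holds. For every real $t$ with $P_2(t,\omega)\ne0$ there is a unit vector $e\in\R^2$ such that $|e\cdot\nabla_\omega g|\le L|g|$.
\end{lemma}
\begin{proof}
We may assume that $P_1\not\equiv0$. Let $P=P_1\bar P_1P_2\bar P_2$, where the bar conjugates the coefficients. Off a curve of degree $O(p^2)$, the leading coefficient of $P$ in $t$ is nonzero, and the distinct roots $t_a(\omega)$ are locally holomorphic with constant multiplicities. Each difference $\delta=t_a-t_b$ satisfies a polynomial equation in $(\delta,\omega)$ of degree $O(p^2)$, given by a resultant.

Almost every real line parallel to an axis meets the curve in $O(p^2)$ complex points. On a disc of radius $\varrho$ in the complexified line that avoids these points, $\delta$ is holomorphic and has no zero. It is either constant or takes each value $O(p^2)$ times. So the image of $\log\delta$ contains no disc of radius $Cp^2$, and Bloch's theorem gives $|\delta'/\delta|\le Cp^2/\varrho$ at the centre. Hence, outside a set of $\omega$ of measure $Cp^2\varrho$,
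\[
|\nabla(t_a-t_b)|\le L_0|t_a-t_b|\quad\text{for all }a,b,\qquad L_0=Cp^2/\varrho .
\]
The logarithmic gradients of the leading coefficients of $P_1$ and $P_2$ are also at most $L_0$.

Let $t$ be real and not a root, and let $t_0$ be a nearest root. Then $\bar t_0$ is also a nearest root. Choose $e$ orthogonal to $\nabla\re t_0$; if there are no roots, any $e$ will do. For every $a$,
\[
|e\cdot\nabla t_a|\le\tfrac12|\nabla(t_a-t_0)|+\tfrac12|\nabla(t_a-\bar t_0)|\le2L_0|t-t_a| .
\]
Factoring $P_1$ and $P_2$ gives $|e\cdot\nabla_\omega g|\le CpL_0|g|$. The conclusion extends to the zeros of $P_1$ by continuity in $t$. It remains to take $\varrho=Cp^3/L$.
\end{proof}

\end{document}
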